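\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\w}{\omega}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\B}{\mathcal B}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Un}{\mathrm{Un}}
\newcommand{\res}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\title{Interpolation theorems for prediction principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Borel pattern of guessing subsets of $\w_1$ has an interpolation theorem for tame cardinal invariants, and the interpolating invariant is one of $\aleph_1,\fb,\fd,\fc$. In particular, $\fx=\aleph_1$ provably implies the stick principle only if $\fx$ is provably equal to $\fc$. For invariants given by $\Sigma^1_2$ relations no large cardinals are needed. For arbitrary tame invariants they cannot simply be dropped.
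\end{abstract}

\maketitle

\section{Introduction}

Zapletal \cite{Z2} showed, using large cardinals, that $\fb=\aleph_1$ is the weakest assumption on a tame cardinal invariant which yields weak club guessing. He asked for such theorems about other prediction principles, and conjectured that for the Ostaszewski principle the right assumption is CH. We prove an interpolation theorem for a whole class of principles, which includes the following four.

\begin{definition}
A \emph{ladder} is a subset of $\w_1$ of ordertype $\w$. Each principle below asserts that some family of $\aleph_1$ many ladders has the stated property.
\begin{enumerate}
\item WCG: every club meets one of the ladders in an infinite set.
\item IH (interval hitting): every club meets almost all intervals $[\delta_n,\delta_{n+1})$ of one of the ladders $\{\delta_0<\delta_1<\dots\}$.
\item CG: every club contains one of the ladders.
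\item Stick: every uncountable subset of $\w_1$ contains one of the ladders.
\end{enumerate}
\end{definition}

\begin{theorem}\label{concrete}
Let $(\Phi,\fy)$ be one of the pairs $(\mathrm{WCG},\fb)$, $(\mathrm{IH},\fd)$, $(\mathrm{CG},\fc)$, $(\mathrm{Stick},\fc)$. Then $\fy=\aleph_1$ implies $\Phi$, and the following hold for every tame invariant $\fx$.
\begin{enumerate}
\item If $\mathrm{ZFC+LC}\vdash\fx=\aleph_1\to\Phi$, then $\mathrm{ZFC+LC}\vdash\fy\leq\fx$.
\item If $\fx$ is $\Sigma^1_2$-tame and $\mathrm{ZFC}\vdash\fx=\aleph_1\to\Phi$, then $\mathrm{ZFC}\vdash\fy\leq\fx$.
\end{enumerate}
\end{theorem}

Item (1) for WCG is the theorem of \cite{Z2}. The case of Stick confirms the conjecture, since Ostaszewski's $\clubsuit$ implies Stick. (For $\clubsuit$ itself the conjecture is vacuous, because by a theorem of Jensen even CH does not imply $\clubsuit$. Stick follows from each of CH and $\clubsuit$.) Item (2) applies to $\mathfrak a,\mathfrak i,\mathfrak u,\mathfrak s$, the invariants of Cicho\'n's diagram and many others.

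The general class of principles is defined as follows. View the ordinal $\w^2$ as the union of the \emph{columns} $\{\w n+k:k\in\w\}$.

\begin{definition}
A map between countable limit ordinals is \emph{balanced} if images and preimages of bounded sets are bounded. An \emph{array at $\delta$} is a balanced map $L:\w^2\to\delta$.

A \emph{pattern} is a Borel family $\B$ of subsets of $\w^2$ such that $\w^2\in\B$, $\emptyset\notin\B$, and $Y'\in\B$ whenever $Y\setminus Y'$ is bounded for some $Y\in\B$. Given $\B$, an array $L$ \emph{guesses} a set $E$ if $L^{-1}E\in\B$. The principle $\Cl(\B)$ says that there are $\aleph_1$ many arrays such that every club of $\w_1$ is guessed by one of them. The principle $\Un(\B)$ says the same about all uncountable subsets of $\w_1$.
\end{definition}

Section 1 assigns to each pattern an invariant $\fy(\B)$ from the list $\aleph_1,\fb,\fd,\fc$ by an absolute criterion.

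\begin{theorem}\label{general}
For every pattern, $\fy(\B)=\aleph_1$ implies $\Un(\B)$, which implies $\Cl(\B)$. If $\B$ has a recursive Borel code and is provably a pattern, then (1) and (2) of Theorem \ref{concrete} hold for $\fy=\fy(\B)$ and for each of $\Phi=\Cl(\B)$ and $\Phi=\Un(\B)$.
\end{theorem}

The invariants $\fb,\fd,\fc$ are increased optimally by the countable support iterations of length $\fc^+$ of Laver, Miller and Sacks forcing respectively \cite{Z1}. These iterations are $\w$-proper, so they force CG. For this reason \cite{Z2} builds a different iteration and repeats the analysis of \cite{Z1} for it. We show instead that guessing can be destroyed without changing the reals of the three classical models.

\begin{theorem}\label{forcing}
(ZFC) Let $\fy$ be $\fb$, $\fd$ or $\fc$, and let $V[G]$ be the iterated Laver, Miller or Sacks extension accordingly. Then $V[G]$ has a forcing extension $V[H]$, with the same cardinals and the same countable sequences of ordinals, such that the following hold.
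\begin{enumerate}
\item In $V[H]$, for every pattern $\B$, the statements $\Cl(\B)$, $\Un(\B)$ and $\fy(\B)=\aleph_1$ are equivalent.
\item $V[H]\models\aleph_1=\fx<\fy=\aleph_2$ in each of these cases:
\begin{enumerate}
\item LC holds, $\fx$ is tame, and $\fx<\fy$ can be forced;
\item $\fx$ is $\Sigma^1_2$-tame and $\fx<\fy$ holds in $V$;
\item $\fx$ is $\Sigma^1_2$-tame with no side condition, and $\fx<\fy$ can be forced.
\end{enumerate}
\end{enumerate}
\end{theorem}

Some restriction on $\fx$ is necessary in the ZFC theorem, already for WCG.

\begin{theorem}\label{sharp}
If ZFC is consistent, there is a tame invariant $\fx$ such that ZFC proves $\fx=\aleph_1\to\mathrm{CH}$ and does not prove $\fb\leq\fx$.
\end{theorem}

The principles WCG and CG are called $\mathrm{VWCG}_{\w_1}$ and $\mathrm{CG}_{\w_1}$ by Asper\'o and Krueger \cite{AK}. Mildenberger and Shelah \cite{MS} negate Stick by forcings with strong game-theoretic properness properties. Zapletal \cite{Z3} gives a ZFC analysis of iterations for ideals which are $\Pi^1_1$ on $\Sigma^1_1$. That covers Sacks and Miller forcing, but no forcing which adds a dominating real. Our argument uses generic ultrapowers and treats the three cases together. We do not know whether Theorem \ref{concrete}(2) extends to $\Pi^1_2$ relations, and we do not treat principles which are not given by patterns.

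A \emph{tame} invariant \cite{Z1} is the least size of a set $A\subset\R$ satisfying $\phi(A)$ and $\forall x\in\R\ \exists u\in A\ \theta(x,u)$. Here the \emph{side condition} $\phi$ quantifies only over $\w$ and $A$, and $\theta$ is projective and does not refer to $A$. The invariant is \emph{$\Sigma^1_2$-tame} if $\theta$ is $\Sigma^1_2$. We assume that a witness $A$ provably exists, and we round countable values up to $\aleph_1$. LC stands for a proper class of measurable Woodin cardinals. The value of a name $\tau$ under a filter $g$ is $\tau/g$. Standard facts about proper forcing and the three classical models can be found in \cite{BJ,S}.

\section{Patterns and ideals}

We use two immediate consequences of the definitions. First, if an array at $\delta$ guesses $E$, then $E\cap\delta$ is unbounded in $\delta$. Second:
\begin{itemize}
\item[$(*)$] If an array $L$ at $\gamma$ guesses $E$, and a balanced map $f:\gamma\to\delta$ sends all but a bounded part of $E\cap\gamma$ into $E'$, then the array $f\circ L$ guesses $E'$.
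\end{itemize}
Let $\rho:\w^2\to\w$ be the balanced map $\rho(\w n+k)=n$. Identify $2^{<\w}$ with $\w$, and for $z\in2^\w$ put $a_z=\{z\res n:n\in\w\}$. These sets are pairwise almost disjoint.

\begin{definition}
Consider three conditions on a pattern $\B$.
\begin{itemize}
\item[(A)] Some array at $\w^2$ guesses all unbounded subsets of $\w^2$.
\item[(B)] Some array at $\w$ guesses all infinite subsets of $\w$.
\item[(C)] Some array at $\w$ guesses $a_z$ for all $z$ in some perfect set.
\end{itemize}
The \emph{type} of $\B$ is $\aleph_1$ if (A) holds, $\fb$ if (B) holds and (A) fails, $\fd$ if (C) holds and (B) fails, and $\fc$ if (C) fails. Types are symbols, ordered as listed, and $\fy(\B)$ is the cardinal denoted by the type of $\B$.
\end{definition}

Composing with $\rho$ shows that (A) implies (B), and clearly (B) implies (C). All three conditions are $\Sigma^1_2$ in a code for $\B$, so forcing does not change the type.

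\begin{examples}\label{examples}
(1) Let $\B$ consist of the sets containing $\w n$ for infinitely many $n$. For every array $L$ the set $\{L(\w n):n\in\w\}$ is a ladder, and every ladder arises in this way. So $\Cl(\B)$ is WCG. The array $\rho$ witnesses (B). No array at $\w^2$ guesses the complement of its ladder, so the type is $\fb$.

(2) Let $\B$ consist of the sets meeting almost all columns. The columns can be mapped onto the intervals of any ladder. Conversely, for any array there is a ladder each of whose intervals contains the image of a column. So $\Cl(\B)$ is IH. Mapping the columns onto the levels of $2^{<\w}$ witnesses (C). For any array at $\w$, some infinite set misses the images of infinitely many columns. So the type is $\fd$.

(3) Let $\B$ consist of the sets containing $\w n$ for almost all $n$. Closing a family of ladders under taking tails shows that $\Cl(\B)$ is CG and $\Un(\B)$ is Stick. An array at $\w$ guesses at most one $a_z$, so the type is $\fc$.
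\end{examples}

\begin{lemma}\label{upper}
There are $\fy(\B)$ many arrays such that every uncountable subset of $\w_1$ is guessed by one of them.
\end{lemma}

\begin{proof}
For each countable limit $\delta$ fix a balanced surjection $f_\delta:\w^2\to\delta$. If $E\cap\delta$ is unbounded in $\delta$, then $f_\delta^{-1}E$ is unbounded in $\w^2$. By $(*)$ it is therefore enough to guess all unbounded sets $X\subset\w^2$ with at most $\fy(\B)$ arrays at $\w^2$. Under (A) one array suffices. In any case $\fc$ arrays suffice, since $X$ is guessed by any array at $\w^2$ with range in $X$.

Suppose $L$ witnesses (B). For $h\in\w^\w$ let $f_h:\w\to\w^2$ enumerate $\{\w n+k:k\leq h(n)\}$ increasingly. Let $h$ range over an unbounded family of $\fb$ increasing functions. This family is unbounded on every infinite set. So $f_h^{-1}X$ is infinite for some $h$, and then $f_h\circ L$ guesses $X$.

Suppose $L$ and a perfect tree $T$ witness (C). There are $\fd$ many sequences of nonempty finite sets $F_n\subset\w^2\setminus\w n$ such that every unbounded $X$ meets all terms of one of the sequences. Fix such a sequence. Choose $l_0<l_1<\dots$ and label level $l_{n+1}$ of $T$ by elements of $F_n$, so that above each node of level $l_n$ all labels occur. For $t\in T$ with $l_{n+1}\leq|t|<l_{n+2}$ let $f(t)$ be the label of $t\res l_{n+1}$. For all other $t\in2^{<\w}$ let $f(t)=\w|t|$. The map $f$ is balanced. If $X$ meets every $F_n$, there is $z\in[T]$ all of whose labels lie in $X$. Then $f\circ L$ guesses $X$ by $(*)$.
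\end{proof}

\begin{definition}
To each $\fy\in\{\fb,\fd,\fc\}$ attach a space $Z$, a $\sigma$-ideal $I$ on $Z$ with specified generators, a tree forcing $\bS$, and unbounded sets $X_x\subset\w^2$ for $x\in Z$.
\begin{itemize}
\item[$\fb$:] $Z=\w^\w$. The generators are the sets $\{x:\exists^\infty n\ x(n)\leq h(x\res n)\}$ for $h:\w^{<\w}\to\w$. The forcing is Laver's, and
\[X_x=\{\w(x(2n)+n)+x(2n+1):n\in\w\}.\]
\item[$\fd$:] $Z=\w^\w$. The generators are the compact sets, the forcing is Miller's, and $X_x=\{\w m:m\in e_x\}$, where $e_x=\{x(0)+\dots+x(n)+n:n\in\w\}$.
\item[$\fc$:] $Z=2^\w$. The generators are the singletons, the forcing is Sacks's, and $X_x=\{\w m:m\in a_x\}$.
\end{itemize}
\end{definition}

In each case the generators are $G_\delta$ sets, and the $\bS$-generic real avoids those coded in the ground model. For $U\in\bS$, the set $[U]$ is not covered by fewer than $\fy$ generators. For $\fy=\fb$, every Borel set outside $I$ contains $[U]$ for a Laver tree $U$ \cite{GRSS}.

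\begin{lemma}\label{lower}
Suppose that the type of $\B$ is at least $\fy\in\{\fb,\fd,\fc\}$, and let $L$ be an array at $\w^2$. Then the Borel set $W=\{x\in Z:L\text{ guesses }X_x\}$ belongs to $I$.
\end{lemma}

\begin{proof}
Let $\fy=\fc$. The array $\rho\circ L$ guesses $a_x$ for every $x\in W$. Since (C) fails, $W$ is countable.

Let $\fy=\fd$, so that (B) fails. We use the argument of Talagrand \cite{T}. The family $\mathcal G$ of subsets of $\w$ guessed by $\rho\circ L$ is Borel, closed upwards and invariant under finite changes. Thus $\mathcal G$ or its complement is comeager. There are a set $w\subset\w$ and a partition of $\w$ into finite intervals such that this comeager family contains all sets agreeing with $w$ on infinitely many of the intervals.

If $\mathcal G$ were comeager, it would contain every infinite union of the intervals. Composing $\rho\circ L$ with the map which collapses the $n$-th interval to $n$ would give (B). So the complement is comeager, and as it is closed downwards, it contains every set missing infinitely many intervals. Thus $e_x$ meets almost all intervals for every $x\in W$. This puts $W$ inside a $\sigma$-compact set.

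Let $\fy=\fb$, and suppose that $[U]\subset W$ for a Laver tree $U$. We prove (A), which is a contradiction. List the nodes of $U$ of even length extending the stem as $t_i$, $i\in\w$. For $i\leq m$ choose $j_{im}$ with $t_i\cat j_{im}\in U$ so that the numbers $n_{im}=j_{im}+|t_i|/2$ are pairwise distinct. Let $f$ map column $n_{im}$ into column $m$ in such a way that the infinite set
\[\{\w n_{im}+k:t_i\cat j_{im}\cat k\in U\}\]
goes onto column $m$. On the other columns let $f$ be the identity. Only finitely many columns go into each column, so $f$ is balanced.

Let $X\subset\w^2$ be unbounded. At any node $t_i$ we can choose $m\geq i$ such that $X$ meets column $m$, and move to a node $t_i\cat j_{im}\cat k\in U$ with $f(\w n_{im}+k)\in X$. Repeating this gives $x\in[U]$ such that $f$ sends all but finitely many points of $X_x$ into $X$. By $(*)$, $f\circ L$ guesses $X$.
\end{proof}

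\section{The club forcing}

Fix $\fy\in\{\fb,\fd,\fc\}$ with its $Z$, $I$ and $\bS$. By Lemma \ref{lower}, the forcing $\bS$ adds a subset of $\w^2$ which ground model arrays do not guess, for any pattern of type at least $\fy$. We now add a club which resembles this set at each of its limit points.

\begin{definition}
Let $g\subset\bS$ be generic over $V$, with generic real $r$. In $V[g]$, let $Q$ consist of the closed bounded sets $c\subset\w_1$ with the following property. For every limit point $\delta$ of $c$ there is a balanced map $\pi:\delta\to\w^2$ \emph{in $V$} which sends all but a bounded part of $c\cap\delta$ into $X_r$. Order $Q$ by end-extension.
\end{definition}

Any point can be added on top of a condition, so $Q$ adds a closed unbounded set. The next proof refines Shelah's method of destroying club guessing by jumping between elementary submodels. Here the generic real determines where to jump.

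\begin{lemma}\label{step}
The forcing $\bS*\dot Q$ is proper.
\end{lemma}

\begin{proof}
Let $\chi$ be a large regular cardinal. Let $M$ be a countable elementary submodel of a much larger structure, containing $\chi$ and a condition $(U,\dot c)$. There is a continuous chain $\langle N_\eta:\eta\leq\w^2\rangle$ of countable elementary submodels of $H(\chi)$ such that $N_0$ contains the forcing and the condition, $\langle N_\xi:\xi\leq\eta\rangle\in N_{\eta+1}$, and $N_{\w^2}=M\cap H(\chi)$. To get it, choose the successive blocks of length $\w$ inside $M$, letting the $n$-th block capture the $n$-th element of $M\cap H(\chi)$.

Put $\delta_\eta=N_\eta\cap\w_1$ and $\delta=M\cap\w_1$. Let $\pi$ have value $\eta$ on $[\delta_\eta,\delta_{\eta+1})$ and value $0$ below $\delta_0$. Then $\pi:\delta\to\w^2$ is balanced and belongs to $V$.

The forcing $\bS$ satisfies Axiom A, so it is $\w^2$-proper (see \cite{I}). That is, some $U'\leq U$ is generic for all $N_\eta$ at once. Work in $V[g]$ with $U'\in g$, so that $N_\eta[g]\cap\w_1=\delta_\eta$. List the dense subsets of $Q$ in $N_{\w^2}[g]$ as $D_n$. Choose $\eta_0<\eta_1<\dots$ in $X_r$, cofinal in $\w^2$, with $D_n\in N_{\eta_n}[g]$.

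Start with $c_0=\dot c/g$. Given $c_n\in N_{\eta_n}[g]$, choose $c_{n+1}\in D_n\cap N_{\eta_n+1}[g]$ end-extending $c_n\cup\{\delta_{\eta_n}\}$. Then $\pi$ has the constant value $\eta_n\in X_r$ on $c_{n+1}\setminus c_n$. Hence $c'=\bigcup_nc_n\cup\{\delta\}$ is a condition, and it is $N_{\w^2}[g]$-generic. With a name for $c'$, the pair $(U',\dot c')$ is an $M$-generic condition below $(U,\dot c)$.
\end{proof}

\section{The iteration}

Put $\lambda=\fc^+$, and let $\langle P_\alpha:\alpha\leq\lambda\rangle$ be the countable support iteration of $\bS$. Write $V_\alpha=V[G_\alpha]$, and let $r_\alpha$ be the $\alpha$-th generic real. Recall that $P_\lambda$ is proper and $\lambda$-c.c., that $V_\alpha\models\fc<\lambda$ for $\alpha<\lambda$, and that every real of $V_\lambda$ appears in an earlier model. In $V_\lambda$ we have $\fy=\fc=\lambda=\aleph_2$, and the invariants preceding $\fy$ in the list $\fb,\fd,\fc$ equal $\aleph_1$. Also,
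\begin{equation}\label{P}
p\in G_\alpha\quad\text{iff}\quad r_\gamma\in[p(\gamma)/G_\gamma]\text{ for all }\gamma<\alpha.
\end{equation}
Indeed, any node of a tree in $\bS$ can be forced to lie on the generic real, so a condition forcing the right side extends $p$.

Let $Q_\gamma\in V_{\gamma+1}$ be the forcing of Section 2, defined from the ground model $V_\gamma$ and the real $r_\gamma$.

\begin{definition}
$R_\alpha$ consists of the pairs $(p,c)$ such that $p\in P_\alpha$, and $c$ assigns to each $\gamma<\alpha$ a $P_{\gamma+1}$-name for an element of $Q_\gamma$. For all but countably many $\gamma$ this must be the canonical name for $\emptyset$. Put $(p',c')\leq(p,c)$ if $p'\leq p$ and $p'\res(\gamma+1)\Vdash c'(\gamma)\leq c(\gamma)$ for all $\gamma<\alpha$.
\end{definition}

The names $c(\gamma)$ refer only to the generic reals, and never to the earlier clubs. The restriction maps and the map $(p,c)\mapsto p$ are projections. So a generic $H_\alpha\subset R_\alpha$ induces a generic $G_\alpha\subset P_\alpha$. It also gives closed unbounded subsets $C_\gamma=\bigcup\{c(\gamma)/G_\alpha:(p,c)\in H_\alpha\}$ of $\w_1^V$. We have
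\begin{equation}\label{R}
(p,c)\in H_\alpha\quad\text{iff}\quad p\in G_\alpha\text{ and each }c(\gamma)/G_\alpha\text{ is an initial segment of }C_\gamma.
\end{equation}
To see this, let $(p',c')$ force the right side, with $p'\leq p$. Then $p'\res(\gamma+1)$ forces $c(\gamma)$ and $c'(\gamma)$ to be comparable. Naming the longer one at each coordinate gives a common extension of $(p,c)$ and $(p',c')$. Now \eqref{R} follows by density.

Let $M$ be a countable elementary submodel of a large structure, containing the iteration and $\alpha$. Call $(p,c)\in R_\alpha$ \emph{$M$-complete} if it is $M$-generic and $p$ forces $c(\gamma)\not\subset M\cap\w_1$ for all $\gamma\in M\cap\alpha$. Every $M$-generic condition has an $M$-complete extension, obtained by adding a point at each of these coordinates.

\begin{lemma}\label{trace}
An $M$-complete condition in $R_\alpha$ forces $H_\alpha\cap M$ to be the value of a fixed $P_\alpha$-name. Consequently, if $R_\alpha$ is proper, then $V[H_\alpha]$ and $V_\alpha$ have the same countable sequences of ordinals.
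\end{lemma}

\begin{proof}
Let $(p,c)\in H_\alpha$ be $M$-complete, and let $(p',c')\in M\cap R_\alpha$. The support of $c'$ is a subset of $M$, and by genericity every $c'(\gamma)/G_\alpha$ is a subset of $M\cap\w_1$. By \eqref{R}, $(p',c')\in H_\alpha$ exactly when $p'\in G_\alpha$ and each $c'(\gamma)/G_\alpha$ is an initial segment of $c(\gamma)/G_\alpha$. This criterion uses only $G_\alpha$. The second assertion follows, since $H_\alpha\cap M$ evaluates every name in $M$ for an $\w$-sequence of ordinals.
\end{proof}

\begin{lemma}\label{proper}
Every $R_\beta$, $\beta\leq\lambda$, is proper.
\end{lemma}

\begin{proof}
We prove the following by induction on $\beta$, for all $M$ simultaneously. Suppose that $\alpha\leq\beta$ are in $M$, that $q\in R_\alpha$ is $M$-complete, and that $\dot t$ is a $P_\alpha$-name with
\[q\Vdash\dot t\in M\cap R_\beta\text{ and }\dot t\res\alpha\in H_\alpha.\]
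Then some $M$-complete $q'\in R_\beta$ with $q'\res\alpha=q$ forces $\dot t\in H_\beta$. The case $\alpha=0$ gives properness.

\emph{Successor step.} By the induction hypothesis we may assume that $\beta=\alpha+1$. We also know that $V[H_\alpha]$ and $V_\alpha$ have the same countable sequences of ordinals. So they have the same forcing $\bS$ and the same balanced maps.

Let $T$ be $\bS*\dot Q$ as computed in $V_\alpha$. Since $\bS$ is proper in $V[H_\alpha]$, every $\bS$-name there for a bounded subset of $\w_1$ is densely often forced equal to a countable name, and that name belongs to $V_\alpha$. So the $\bS$-extensions of the two models have the same $Q$, and $T$ is dense in $\bS*\dot Q$ as computed in $V[H_\alpha]$. By Lemma \ref{step}, $T$ is proper in $V[H_\alpha]$. Note that $R_{\alpha+1}$ is the dense part of $R_\alpha*\dot T$ in which the last coordinate is given by a $P_\alpha$-name.

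Suppose $q\in H_\alpha$, and consider
\[\mathcal D=\{D\cap M[H_\alpha]:D\in M[H_\alpha]\text{ is dense in }T\}.\]
If $\dot D\in M$ names $D$, then $D\cap M[H_\alpha]$ consists of the values of those $P_\alpha$-names $\tau\in M$ for which some member of $H_\alpha\cap M$ forces $\tau\in\dot D$. By Lemma \ref{trace}, $\mathcal D$ is the value of a fixed $P_\alpha$-name.

By properness, the last coordinate of $t$ has an extension $t^*\in T$ below which all members of $\mathcal D$ are predense. We can arrange that the $Q$-part of $t^*$ is forced not to be a subset of $M\cap\w_1$. The existence of such a $t^*$ is a statement about objects of $V_\alpha$, and it is absolute to $V_\alpha$. So it is forced by the $P_\alpha$-part of $q$, and $t^*$ can be given by a $P_\alpha$-name. Appending this name to $q$ gives $q'$.

\emph{Limit step.} Choose $\alpha=\alpha_0<\alpha_1<\dots$ cofinal in $M\cap\beta$, and list the dense subsets of $R_\beta$ in $M$ as $D_n$. Put $q_0=q$ and $\dot t_0=\dot t$. Suppose that $q_n$ and $\dot t_n$ satisfy the hypothesis at $\alpha_n$. Being $M$-generic, $q_n$ forces that some $t'\leq\dot t_n$ in $D_n\cap M$ has $t'\res\alpha_n\in H_{\alpha_n}$. Let $\dot t_{n+1}$ name the first such $t'$ in a fixed enumeration of $M$. By Lemma \ref{trace} it can be taken to be a $P_{\alpha_n}$-name. The induction hypothesis gives an $M$-complete $q_{n+1}\in R_{\alpha_{n+1}}$ which restricts to $q_n$ and forces $\dot t_{n+1}\res\alpha_{n+1}\in H_{\alpha_{n+1}}$.

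Let $q'$ be the union of the $q_n$, extended trivially up to $\beta$. It forces $\dot t_n\res\alpha_m\in H_{\alpha_m}$ for all $n$ and $m$. The support of $t_n$ is a subset of $M\cap\beta$, so \eqref{P} and \eqref{R} give $q'\Vdash\dot t_n\in H_\beta$. Thus $q'$ is as required.
\end{proof}

\begin{lemma}\label{cc}
$R_\lambda$ is $\lambda$-c.c.
\end{lemma}

\begin{proof}
First let $\alpha<\lambda$ and $(p_\xi,c_\xi)\in R_\alpha$ for $\xi<\lambda$. Since $P_\alpha$ is $\lambda$-c.c., some generic $G_\alpha$ contains $p_\xi$ for $\lambda$ many $\xi$. In $V_\alpha$ there are fewer than $\lambda$ possibilities for the evaluated sequence $c_\xi/G_\alpha$, so two of these $\xi$ give the same sequence. The corresponding conditions are compatible. Thus $R_\alpha$ is $\lambda$-c.c.

Now take $\lambda$ many conditions in $R_\lambda$. Apply Fodor's lemma to the indices of cofinality $\w_1$. It gives $\alpha<\lambda$ and $\lambda$ many of the conditions whose supports are pairwise disjoint above $\alpha$. Two of them have compatible restrictions to $\alpha$, and so are compatible.
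\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}, (1) and (2a)]
Let $H\subset R_\lambda$ be generic and induce $G$. By Lemmas \ref{trace}--\ref{cc}, the models $V[G]$ and $V[H]$ have the same cardinals and the same countable sequences of ordinals. In particular they agree on $\fb$, $\fd$ and $\fc$.

If the type of $\B$ precedes $\fy$, then $\fy(\B)=\aleph_1$, and Lemma \ref{upper} gives both principles. Otherwise $\fy(\B)=\aleph_2$, and we must refute $\Cl(\B)$. Take $\aleph_1$ many arrays in $V[H]$. Each belongs to $V[G]$, so there is $\alpha<\lambda$ such that $V_\alpha$ contains each of them and a code for $\B$.

Suppose that one of them, an array $L$ at $\delta$, guesses $C_\alpha$. Then $\delta$ is a limit point of $C_\alpha$. By the definition of $Q_\alpha$ and by $(*)$, there is a balanced $\pi\in V_\alpha$ such that $\pi\circ L$ guesses $X_{r_\alpha}$. Apply Lemma \ref{lower} to $\pi\circ L$ in $V_\alpha$. The set $\{x:\pi\circ L\text{ guesses }X_x\}$ is covered by countably many generators coded in $V_\alpha$, and this inclusion is absolute. But $r_\alpha$ avoids those generators. This contradiction proves (1).

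For (2a) we quote \cite[Theorem 0.4]{Z1}: under LC, if $\fx$ is tame and $\fx<\fy$ holds in some set forcing extension, then it holds in $V[G]$. So $\fx$ has a witness of size at most $\aleph_1$ in $V[G]$. It remains a witness in $V[H]$, which has the same reals.
\end{proof}

\section{Doing without large cardinals}

It remains to show that $P_\lambda$ preserves small witnesses for $\Sigma^1_2$-tame invariants. The notion of smallness and the covering argument below come from \cite{Z1}. The determinacy of long games used there is replaced by ultrapowers of countable models. These may be illfounded, but they acquire no new countable ordinals, and that is all we need.

Let $\mathrm{ZFC}^*$ be ZFC without the power set axiom, formulated with collection and the wellordering principle, together with ``$V_{\w+\w}$ exists''. A countable model $N$ of $\mathrm{ZFC}^*$ is \emph{good} if $\w_1^N$ is wellfounded. We identify its wellfounded part with a transitive set. A tree on $\w$ which is wellfounded in $N$ has a rank function into $\w_1^N$, so it is really wellfounded. Hence $\Sigma^1_2$ statements true in $N$ are true.

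The first lemma is an analogue of \cite[Claim 1.6]{Z2}.

\begin{lemma}\label{tree}
Let $N$ be good. Suppose that, in $N$, $p$ is a condition in some poset, and $\dot x$ names an element of $Z$ avoiding all ground model generators of $I$. Then there is $U\in\bS$ such that, in $V$ and in all forcing extensions, every branch of $U$ is $\dot x/g$ for an $N$-generic filter $g\ni p$.
\end{lemma}

\begin{proof}
We may assume that the poset is the set of nonzero elements of a complete Boolean algebra of $N$. List its open dense subsets in $N$ as $D_n$.

Let $\fy$ be $\fc$ (respectively $\fd$). The tree of those $t$ for which some extension of $p$ forces $t\subset\dot x$ is not a single branch (is not finitely branching). Pick a node with two (infinitely many) immediate successors in this tree. For each such successor $s$ pick an extension of $p$ in $D_0$ forcing $s\subset\dot x$. Repeat below these extensions with $D_1$, and so on. The chosen nodes generate the required tree.

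Let $\fy=\fb$, and work in $N$. A finite or infinite sequence $x$ \emph{obeys $h$ above $t$} if $t\subset x$ and $x(n)>h(x\res n)$ whenever $|t|\leq n<|x|$. Call a condition \emph{$t$-large} if it forces $t\subset\dot x$ and, for each $h$, has an extension forcing that $\dot x$ obeys $h$ above $t$.

Every condition $q$ has a $t$-large extension for some $t$. Otherwise, for each $t$ choose $h_t$ such that no extension of $q$ forces $\dot x$ to obey $h_t$ above $t$. Put $h(s)=\max_{t\subset s}h_t(s)$. Then $q$ forces $\dot x$ into the generator given by $h$, a contradiction.

Now let $q$ be $t$-large, and let $D$ be open dense. Give rank $0$ to the nodes $s\supsetneq t$ for which $q$ has an $s$-large extension in $D$. Inductively, give rank $\xi$ to a node $s\supseteq t$ not yet ranked if infinitely many of its immediate successors have rank below $\xi$. We claim that $t$ gets a rank.

If not, there is $h$ such that no node obeying $h$ above $t$ has a rank. Extend $q$ into $D$ so as to force that $\dot x$ obeys $h$ above $t$, and so as to decide $\dot x(|t|)$. Extend further to an $s$-large condition. Such a condition does not decide $\dot x(|s|)$, so $s\supsetneq t$. Then $s$ has rank $0$ and obeys $h$ above $t$, a contradiction.

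Following decreasing ranks, we obtain a wellfounded tree with nonterminal root $t$. Every nonterminal node has infinitely many immediate successors, and every terminal node $s$ carries an $s$-large extension of $q$ in $D$. Since $N$ is good, the tree is wellfounded in $V$ and in all forcing extensions.

Leave $N$, and start with a large extension of $p$ and with $D_0$. Attach to each terminal node a new tree for $D_1$, and so on. The union is a Laver tree. Each branch passes through a terminal node of each generation, and the attached conditions generate the required filter.
\end{proof}

\begin{definition}
Let $\alpha<\w_1$. A set $Y\subset Z^\alpha$ is \emph{$\kappa$-small} if there is a function $\sigma$ on $Z^{<\alpha}$, whose values are unions of at most $\kappa$ generators of $I$, such that every $s\in Y$ satisfies $s(\gamma)\in\sigma(s\res\gamma)$ for some $\gamma<\alpha$. A set which is not $\aleph_1$-small is \emph{positive}.

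Let $N$ be good, let $\alpha<\w_1^N$, and let $N\models Y\subset Z^\alpha$. A sequence $s\in Z^\alpha$ \emph{realizes $Y$ over $N$} if $N$ has a countable elementary extension $N'$, with no new countable ordinals, such that $s\in N'$ and $N'\models s\in Y$.
\end{definition}

For infinite $\kappa$, a union of $\kappa$ many $\kappa$-small sets is $\kappa$-small. Combining witnesses for smallness also gives the Fubini property: if $Y\subset Z^{\alpha+\beta}$ is positive, then the set of $s\in Z^\alpha$ with positive section $Y_s$ is positive.

We use the following criterion for realization.
\begin{itemize}
\item[$(\dagger)$] Let $\mathcal U$ be a family of subsets of $Z^\alpha$ from $N$ with the finite intersection property. Suppose that it contains $Y$ and the basic neighborhoods of $s$, as interpreted in $N$. Suppose also that every $f:Z^\alpha\to\w_1$ in $N$ is constant on a member of $\mathcal U$. Then $s$ realizes $Y$ over $N$.
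\end{itemize}
Indeed, $\mathcal U$ generates an $N$-ultrafilter. The ultrapower of $N$, formed with functions from $N$, has no new countable ordinals, and the identity function represents $s$.

For a set $a\subset\lambda$ of countable ordertype $\alpha$, let $r_a\in Z^\alpha$ list the generic reals $r_\gamma$, $\gamma\in a$, in order.

\begin{lemma}\label{realize}
Let $\mu\leq\nu\leq\lambda$, and let $a\subset[\mu,\nu)$ have countable ordertype $\alpha$. Suppose $q\in P_\mu$ forces that $\dot N$ is good, that $\alpha<\w_1^{\dot N}$, and that $\dot N\models$ ``$\dot Y\subset Z^\alpha$ is positive''. Then some $q'\in P_\nu$ with $q'\res\mu=q$ forces that $r_a$ realizes $\dot Y$ over $\dot N$.
\end{lemma}

\begin{proof}
Use induction on $\alpha$. The case $\alpha=0$ is trivial.

Let $a=\{\gamma\}$, and work in $V_\gamma$. In $N$, force with the positive subsets of $Y$, ordered by inclusion. Every function from $Z$ to $\w_1$ in $N$ is constant on densely many conditions. In particular, the generic filter converges to a point $\dot x\in Z$. The complement of a generator is a countable union of closed sets. So every condition has an extension inside one of these closed sets, and this extension forces $\dot x$ out of the generator. Let $q'(\gamma)$ name the tree given by Lemma \ref{tree}. By $(\dagger)$, all its branches realize $Y$ over $N$.

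If $\alpha=\beta+1>1$, apply the induction hypothesis to $\{s\in Z^\beta:Y_s\text{ is positive}\}$. In the resulting elementary extension, apply the case $\alpha=1$ to the section.

If $\alpha$ is a limit, choose $0=\alpha_0<\alpha_1<\dots$ converging to $\alpha$. Put $\mu_0=\mu$, and for $n>0$ let $\mu_n$ be the element of $a$ with index $\alpha_n$. Fix a name for a list $\langle f_n\rangle$ of the functions from $Z^\alpha$ to $\w_1$ in $N$. We construct conditions $q_n\in P_{\mu_n}$ with $q_{n+1}\res\mu_n=q_n$, and $P_{\mu_n}$-names for $N_n$, $Y_n$ and $\xi_n$. Writing $s_n=r_a\res\alpha_n$, the condition $q_n$ will force that
\begin{enumerate}
\item $N_n$ is a countable elementary extension of $N$ with no new countable ordinals, and $s_n,Y_n\in N_n$;
\item in $N_n$, the set $Y_n\subset Z^{[\alpha_n,\alpha)}$ is positive, and all $t\in Y_n$ satisfy $s_n\cat t\in Y$ and $f_i(s_n\cat t)=\xi_i$ for $i<n$.
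\end{enumerate}
Start with $q$, $N$ and $Y$. At stage $n$, shrink $Y_n$ inside $N_n$ to a positive set on which $t\mapsto f_n(s_n\cat t)$ has a constant value $\xi_n<\w_1^N$. By the Fubini property, the sequences on $[\alpha_n,\alpha_{n+1})$ over which this set has a positive section form a positive set. Applying the induction hypothesis to it gives $q_{n+1}$ and $N_{n+1}$. Let $Y_{n+1}$ be the section over the generic sequence.

Let $q'$ be the union of the $q_n$. Below $q'$, consider the family consisting of $Y$, the sets $f_n^{-1}\{\xi_n\}$ and the basic neighborhoods of $r_a$. Any finitely many of them have a common element in some $N_n$, and hence in $N$ by elementarity. So $(\dagger)$ applies.
\end{proof}

\begin{lemma}\label{preserve}
Suppose that $\theta$ is $\Sigma^1_2$, that $\kappa=\max(|A|,\aleph_1)<\fy$, and that $\forall x\ \exists u\in A\ \theta(x,u)$. Then $P_\lambda$ forces $\forall x\ \exists u\in A\ \theta(x,u)$.

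If a set $A$ with these properties exists only in some forcing extension, then $P_\lambda$ still forces $\forall x\ \exists u\in V\ \theta(x,u)$.
\end{lemma}

\begin{proof}
Let $p\in P_\lambda$ and let $\dot x$ name a real. Take a countable elementary submodel $M$ containing these objects and the iteration. Put $a=M\cap\lambda$, with ordertype $\alpha$, and mark the transitive collapse by bars. For a real $u$, let $Y_u\subset Z^\alpha$ be the set of generic sequences of those $\bar M$-generic filters $g\subset\bar P_\alpha$ for which $\bar p\in g$ and $\theta(\bar{\dot x}/g,u)$ holds. This definition is $\Sigma^1_2$ in $u$ and a code for the collapsed objects.

\emph{The set $\bigcup_{u\in A}Y_u$ is not $\kappa$-small.} Given $\sigma$, it suffices to find an $\bar M$-generic filter containing $\bar p$ whose generic sequence $s$ satisfies $s(\xi)\notin\sigma(s\res\xi)$ for all $\xi$. We show the following by induction on $\beta\leq\alpha$. If $\gamma\leq\beta$, $g\subset\bar P_\gamma$ is $\bar M$-generic, $p'\in\bar P_\beta$ and $p'\res\gamma\in g$, then $g$ extends to an $\bar M$-generic filter on $\bar P_\beta$ which contains $p'$ and avoids $\sigma$ in this sense on $[\gamma,\beta)$.

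At a successor step, Lemma \ref{tree} gives a tree in $\bS$ all of whose branches are suitable generic reals. Since $\kappa<\fy$, one of them avoids the value of $\sigma$. At a limit step take $\gamma=\beta_0<\beta_1<\dots$ converging to $\beta$, and put $p_0=p'$ and $g_0=g$. Choose $p_{n+1}\leq p_n$ in the $n$-th dense set with $p_{n+1}\res\beta_n\in g_n$. Then extend $g_n$ by the induction hypothesis to a filter $g_{n+1}$ containing $p_{n+1}\res\beta_{n+1}$. The $p_n$ generate an $\bar M$-generic filter. Its restriction to $\beta_m$ is generic and contained in $g_m$, hence equal to $g_m$. This proves the assertion.

It follows that $Y_u$ is positive for some $u\in A$. Collapsing an elementary submodel gives a countable transitive $N\models\mathrm{ZFC}^*$ which contains $u$ and the code, and satisfies ``$Y_u$ is positive''. The existence of a real $u$ with such a model $N$ is a $\Sigma^1_2$ statement about the code. So if $A$ exists only in a forcing extension, we run the preceding argument there, and Shoenfield's theorem gives $u$ and $N$ in $V$.

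By Lemma \ref{realize}, some $q\in P_\lambda$ forces that $r_a$ realizes $Y_u^N$ over $N$. Let $G\ni q$ be generic. A good model satisfies the $\Sigma^1_2$ statement $r_a\in Y_u$, so this statement is true in $V[G]$. Undoing the collapse, we get an $M$-generic filter $g\subset M\cap P_\lambda$ with generic reals $r_\gamma$, $\gamma\in a$, such that $p\in g$ and $\theta(\dot x/g,u)$ holds.

Finally, $g\cap P_\beta\subset G$ by induction on $\beta\in a\cup\{\lambda\}$. Let $p'\in g\cap P_\beta$, and let $\gamma$ be in its support. Then $\gamma\in a$, and the induction hypothesis shows that $g$ and $G$ give the same value to $p'(\gamma)$. This tree has $r_\gamma$ as a branch, so $p'\in G$ by \eqref{P}. Thus $q$ forces both $p\in G$ and $\theta(\dot x,u)$. The lemma follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}, (2b) and (2c)]
In case (b), take a witness $A$ of size less than $\fy$. The side condition is absolute, so Lemma \ref{preserve} shows that $A$ is a witness in $V[G]$. In case (c), the same lemma shows that $\R\cap V$ is a witness in $V[G]$. In both cases the witness has size less than $\lambda=\aleph_2^{V[G]}$, and it remains a witness in $V[H]$.
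\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{concrete}]
The first sentence of Theorem \ref{general} follows from Lemma \ref{upper}. For the rest it suffices to treat $\Phi=\Cl(\B)$. Suppose the theory in question proves $\fx=\aleph_1\to\Cl(\B)$. Argue in that theory, and assume $\fx<\fy(\B)$. Then the type of $\B$ is some $\fy\in\{\fb,\fd,\fc\}$. Theorem \ref{forcing} gives a set forcing extension in which $\fx=\aleph_1$ and $\Cl(\B)$ fails. The extension satisfies the same theory, which is a contradiction. So the theory proves $\fy(\B)\leq\fx$. Theorem \ref{concrete} now follows from Examples \ref{examples}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use Harrington's model \cite{H} in which Martin's Axiom holds, $\fc=\aleph_{\w+1}$, and the reals have a boldface $\Sigma^1_3$ wellordering of ordertype $\fc$. Let $\prec_w$, $w\in\R$, be a universal family of $\Sigma^1_3$ relations, and put $K_{w,e}=\{v:v\prec_we\}$. Let $\psi(w,e)$ be the projective statement that $\prec_w$ linearly orders $\R$, and that for every real $v$:
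\begin{enumerate}
\item the set $\{v':v'\preceq_wv\}$ is contained in a Borel image of $K_{w,e}$;
\item some countable subset of $K_{w,e}$ is contained in no countable set coded by a real $v'\preceq_wv$.
\end{enumerate}

Suppose that $\psi(w,e)$ holds and $|K_{w,e}|\leq\aleph_1$. Then at most $\aleph_1$ many countable sets are cofinal among the countable subsets of $K_{w,e}$. By (2), their codes are cofinal in $\prec_w$. By (1), the initial segments determined by these codes have size at most $\aleph_1$. So CH holds.

Let $\fx$ be the least size of a set $A$ of triples $(w,e,v)$, all with the same $w$ and $e$, such that for every real $x$ some triple in $A$ satisfies
\[x=v\ \lor\ \bigl(\psi(w,e)\land x\notin K_{w,e}\bigr).\]
This invariant is tame. A witness has size $\fc$ if $\psi(w,e)$ fails, and size at least $|K_{w,e}|$ otherwise. So ZFC proves $\fx=\aleph_1\to\mathrm{CH}$.

In Harrington's model, let $\prec_w$ be the wellordering, and choose $e$ with $|K_{w,e}|=\aleph_\w$. By Martin's Axiom every subset of $K_{w,e}$ is relatively $G_\delta$, so every map from $K_{w,e}$ to $\R$ extends to a Borel map. This gives (1). Item (2) holds because $[\aleph_\w]^{\aleph_0}$ has no cofinal subset of size $\aleph_\w$. Hence $\fx\leq\aleph_\w<\fb$ in this model.
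\end{proof}

\end{document}
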